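\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{The maximum entropy principle and the asymptotic geometry\\ of tensor products}
\author{Claude}
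\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the volume radius, up to a factor $1+o(1)$, of the unit ball of
$\ell_{p_1}^n\otimes_\pi\dots\otimes_\pi\ell_{p_d}^n$ and of the dual injective
tensor product, for every order $d$ and all exponents of which at most one is
at least $2$. This includes the unit ball of the operators from $\ell_p^n$ to
$\ell_q^n$ whenever $p<2$ or $q>2$. The limiting constant is given by the
largest entropy of a real random variable subject to a family of
Khintchine-type constraints. We also show that a uniformly distributed tensor
can be coupled with an array of independent copies of the maximizer so that
all but a vanishing fraction of the entries agree. The results extend to
tensor products of symmetric spaces, such as Lorentz spaces. They exhibit a
phase transition: the volume radius of the operator ball
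$\ell_p^n\to\ell_1^n$, $p<2$, is asymptotic to $2e/n$ exactly when
$p\le\log2/\log(3/2)$. The proofs rest on a criterion that reads off the
volume of a convex body from the behaviour of its norm and of the dual norm on
vectors with independent coordinates.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

For a few families of normed spaces, one knows both the precise volume radius
of the unit ball in high dimensions and the shape of a typical point. The
model case is $\ell_p^n$, where a random point can be built from independent
variables \cite{SZ}. This leads to the threshold for intersection volumes
found by Schechtman and Schmuckenschl\"ager \cite{SS}. Kabluchko and Prochno
\cite{KP} treated Orlicz balls by maximizing entropy. For Lorentz balls,
Kabluchko, Prochno and Sonnleitner \cite{KPS} settled the case of second index
one and conjectured the limit law for larger indices. Matzberger and Prochno
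\cite{MP} proved that conjecture, together with a large deviation principle
and a volume formula. In all these examples the norm is a function of the
empirical measure of the coordinates. Schatten norms are likewise functions of
the singular values, and their volume radii were found by Saint Raymond
\cite{SR} and by Kabluchko, Prochno and Th\"ale \cite{KPT}.

Spaces of operators and tensor products admit no such description. The norm of
a matrix as a map from $\ell_p^n$ to $\ell_q^n$ is the value of a nonconvex
optimization problem. In general it is determined neither by the distribution
of the entries nor by the singular values. The study of the corresponding
volumes goes back to Sch\"utt \cite{Sch}, who found their order of magnitude
for the injective and projective products of two spaces $\ell_p^n$. Products
of higher order were considered by Defant and Prengel \cite{DP} and by Giladi,
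Prochno, Sch\"utt, Tomczak-Jaegermann and Werner \cite{GPSTW}. These estimates
leave a constant factor in the volume radius undetermined, which for matrices
is a factor $e^{Cn^2}$ in the volume. The only exact constants that we know of
in the literature concern $\ell_2^n\otimes\ell_2^n$ and the degenerate cases
in which the tensor norm is a mixed $\ell_p(\ell_q)$-norm \cite{KV}.

We show that a maximum entropy principle nevertheless holds for a large class
of tensor products of arbitrary order. To each of them we attach a
rearrangement invariant function space $Y$. The injective ball then has the
same volume radius and the same coordinate limit as the finite-dimensional
unit ball of $Y$. The projective ball is governed in the same way by the
associate space $Y'$.

\subsection{Main results}

Rearrangement invariant (r.i.) spaces on $(0,1)$ are understood as in
\cite{BS}, so they have the Fatou property. Their norms depend only on
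distributions, and we apply them to arbitrary random variables. A vector
$v\in\R^n$ is identified with the step function that takes each value $v_i$ on
an interval of length $1/n$. Thus $\|v\|_{L_q}=n^{-1/q}\|v\|_q$. We write $Y'$
for the associate space of $Y$, $p'$ for the conjugate exponent of $p$, and
$[n]=\{1,\dots,n\}$.

Let $h$ denote differential entropy, which is $-\infty$ for laws without a
density. For an r.i.\ space $Y$, put
\begin{equation}\label{eq:H}
 H(Y):=\sup\{h(\xi):\xi\text{ symmetric},\ \|\xi\|_Y\le1\}.
\end{equation}
By Proposition~\ref{prop:dual}, the supremum is attained by exactly one law
$\mu_Y$, and this law is log-concave. For instance, $\mu_{L_q}$ has density
proportional to $e^{-|x|^q/q}$ when $q<\infty$, and
\[
 c_q:=e^{H(L_q)}=2\Gamma(1+1/q)(qe)^{1/q},\qquad c_\infty=2 .
\]

Fix $d\ge1$. Let $E_1,\dots,E_{d-1}$ be $1$-symmetric norms on the finitely
supported sequences, let $X$ be an r.i.\ space, and let $X_n$ be $1$-symmetric
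norms on $\R^n$. Denote by $\mathcal Y$ the set of arrays
$y=y^1\otimes\dots\otimes y^{d-1}$ with $\|y^l\|_{E_l}\le1$ for all $l$; if
$d=1$, then $\mathcal Y=\{1\}$. We put $N=n^d$ and regard a tensor
$A\in\R^N$ as a family of columns $A_j\in\R^n$, $j\in[n]^{d-1}$. Define
\begin{equation}\label{eq:Kn}
 K_n:=\Big\{A\in\R^N:\ \sup_{y\in\mathcal Y}
 \Big\|\sum_{j\in[n]^{d-1}}y_jA_j\Big\|_{X_n}\le1\Big\},
 \qquad K_n^*:=NK_n^\circ .
\end{equation}
Then $K_n$ is the unit ball of the multilinear operators
$E_1^n\times\dots\times E_{d-1}^n\to X_n$, which is an injective tensor
product. Its polar $K_n^\circ$ is the unit ball of
$E_1^n\otimes_\pi\dots\otimes_\pi E_{d-1}^n\otimes_\pi X_n^*$. The relevant
function space is given by
\begin{equation}\label{eq:Y}
 \|f\|_Y:=\sup_{y\in\mathcal Y}\Big\|\sum_jy_j\eps_jf_j\Big\|_X ,
\end{equation}
where the $f_j$ are copies of $f$, the $\eps_j$ are symmetric signs, and all
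these variables are independent.

\begin{thmalpha}[Tensor products of symmetric spaces]\label{thm:sym}
Suppose that, for some $1<r<2\le t<r'$ and $C_0<\infty$,
\begin{equation}\label{eq:hyp}
 \|\cdot\|_r\le C_0\|\cdot\|_{E_l}\quad(l<d),\qquad
 \|\cdot\|_X\le C_0\|\cdot\|_{L_t},\qquad
 \|\cdot\|_{X_n}\le C_0\|\cdot\|_{L_t},
\end{equation}
and that $\sup_{v\in[-1,1]^n}\big|\|v\|_{X_n}-\|v\|_X\big|\to0$. Then
\eqref{eq:Y} defines an r.i.\ space $Y$, and the following hold.
\begin{enumerate}
\item As $n\to\infty$,
\[
 \vol_N(K_n)^{1/N}\to e^{H(Y)},\qquad \vol_N(K_n^*)^{1/N}\to e^{H(Y')}.
\]
\item A tensor $Z$ uniformly distributed on $K_n$ can be coupled with an array
$(\xi_e)_{e\in[n]^d}$ of independent variables of law $\mu_Y$ so that
\[
 \max_{e\in[n]^d}\PP(Z_e\ne\xi_e)\to0 .
\]
The same is true for $K_n^*$, with $\mu_{Y'}$ in place of $\mu_Y$.
\end{enumerate}
\end{thmalpha}

Part (ii) is a strong Poincar\'e--Maxwell--Borel principle. It shows that, for
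fixed $k$, the law of any $k$ distinct entries tends to $\mu_Y^{\otimes k}$ in
total variation. Approximate independence of typical coordinates of general
log-concave vectors is studied by Arnese and Lacker \cite{AL}. The point here
is to identify the law and to couple the whole array.

The case of a single factor already contains the volume formula and the
coordinate limit of \cite{MP}. Indeed, take $d=1$, let $X$ be the Lorentz
space $L_{q,p}$ with $1\le p\le q<t$, and let
$\|\cdot\|_{X_n}=n^{-1/q}\|\cdot\|_{q,p}$. The hypotheses hold because the
discrete Lorentz weights lie below the weight $u^{p/q-1}$ and converge to it
in $L_1$.

For the classical spaces we can also treat the boundary cases that
\eqref{eq:hyp} excludes. Given $1\le p_1\le\dots\le p_d\le\infty$, let
\[
 B_\pi^n:=\conv\{x^1\otimes\dots\otimes x^d:x^l\in\R^n,\ \|x^l\|_{p_l}\le1\},
 \qquad B_\eps^n:=(B_\pi^n)^\circ .
\]
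These are the unit balls of
$\ell_{p_1}^n\otimes_\pi\dots\otimes_\pi\ell_{p_d}^n$ and
$\ell_{p_1'}^n\otimes_\eps\dots\otimes_\eps\ell_{p_d'}^n$.

\begin{thmalpha}[Tensor products of $\ell_p^n$-spaces]\label{thm:lp}
Let $d\ge2$, $p_{d-1}<2$ and $q=p_d'$. If $p_{d-1}<p_d$, define $Y$ by
\eqref{eq:Y} with $E_l=\ell_{p_l}$ and $X=L_q$. If the largest exponent
$p=p_d$ occurs $m\ge2$ times, put $\|f\|_Y:=\kappa\|f\|_{L_q}$, where
\begin{equation}\label{eq:kappa}
 \kappa:=\max\Big\{\sum_{l=1}^mb_l\prod_{k\ne l}a_k:\
 a,b\in[0,1]^m,\ a_l^p+b_l^p=1\text{ for all }l\Big\}.
\end{equation}
Then
\[
 n^{1/q}\vol_N(B_\eps^n)^{1/N}\to e^{H(Y)},\qquad
 n^{d-1/q}\vol_N(B_\pi^n)^{1/N}\to e^{H(Y')} .
\]
Moreover, Theorem~\ref{thm:sym}(ii) holds for $K_n=n^{1/q}B_\eps^n$ and
$K_n^*=n^{d-1/q}B_\pi^n$.
\end{thmalpha}

H\"older's inequality gives $\kappa=1$ when $m=2$. For $m\ge3$ one has
$\kappa\ge3(4/27)^{1/p}$, which exceeds one when $p$ is close to $2$.

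We spell out the matrix case. Let $B_{p\to q}^n$ be the set of real
$n\times n$ matrices of norm at most one from $\ell_p^n$ to $\ell_q^n$.
Transposition replaces $(p,q)$ by $(q',p')$. It therefore reduces every pair
with $p<2$ or $q>2$ to one with $p<2$ and $q\le p'$.

\begin{cor}[Operator balls and a phase transition]\label{cor:op}
Let $1\le p<2$ and $1\le q\le p'$. Then the limit
\[
 v(p,q):=\lim_{n\to\infty}n^{1/q}\vol_{n^2}(B_{p\to q}^n)^{1/n^2}
\]
exists. Its logarithm is the largest entropy of a symmetric random variable
whose independent copies $\xi_j$ satisfy
\begin{equation}\label{eq:khin}
 \Big\|\sum_jy_j\xi_j\Big\|_{L_q}\le\|y\|_p
 \qquad\text{for all finitely supported }y .
\end{equation}
\begin{enumerate}
\item If $p\le q$, then $v(p,q)=c_q$ and
$n^{2-1/q}\vol_{n^2}((B_{p\to q}^n)^\circ)^{1/n^2}\to c_{q'}$.
\item For every $q<2$ there is $p_c(q)\in[q,2)$ such that $v(p,q)=c_q$ for
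$p\le p_c(q)$, while $v(p,q)<c_q$ for $p>p_c(q)$.
\item We have $p_c(1)=\log2/\log(3/2)=1.7095\ldots$
\end{enumerate}
\end{cor}

The value $c_q$ is what one obtains by asking only that every column lie in
the unit ball of $\ell_q^n$. Up to the critical exponent, all the other
constraints that define the operator ball thus cost only a factor
$e^{-o(n^2)}$. Beyond it, they change both the volume radius and the law of
the entries.

A theorem of Schechtman--Schmuckenschl\"ager type follows as well. We write
$\widehat K$ for the dilate of $K$ that has volume one.

\begin{cor}[Intersection volumes]\label{cor:ss}
In the setting of Theorem~\ref{thm:sym} or~\ref{thm:lp}, let $1\le s<\infty$,
let $\xi$ have law $\mu_Y$, and put $\tau=c_se^{-H(Y)}\|\xi\|_{L_s}$. Let
$B_s^N$ be the unit ball of $\ell_s^N$. Then
$\vol_N(\widehat K_n\cap\lambda\widehat B_s^N)$ tends to $0$ for
$0<\lambda<\tau$ and to $1$ for $\lambda>\tau$. The same holds for $K_n^*$
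with $Y'$ in place of $Y$.
\end{cor}

All these results come from one criterion. Let $K\subseteq\R^N$ run through a
sequence of origin-symmetric convex bodies with $N\to\infty$, and put
$K^*=NK^\circ$. Write $\xi^{(N)}$ for a vector of $N$ independent copies of
$\xi$. We say that the sequence has \emph{profile} $Y$, where $Y$ is an r.i.\
space, if
\begin{align}
 \limsup_{N\to\infty}\EE\|\xi^{(N)}\|_K&\le\|\xi\|_Y,\label{eq:P1}\\
 \limsup_{N\to\infty}\EE\|\xi^{(N)}\|_{K^*}&\le\|\xi\|_{Y'}\label{eq:P2}
\end{align}
for every symmetric $\xi$ with finitely many values. Since $K^{**}=K$ and
$Y''=Y$, the bodies $K^*$ then have profile $Y'$.

\begin{thmalpha}[A maximum entropy criterion]\label{thm:crit}
Suppose that the bodies $K$ have profile $Y$, and let $Z$ be uniformly
distributed on $K$.
\begin{enumerate}
\item We have $\vol_N(K)^{1/N}\to e^{H(Y)}$.
\item Assume also that the coordinates of $Z$ are uncorrelated, and that $K$
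is invariant under a group of signed permutations acting transitively on the
coordinates. Then $Z$ can be coupled with a vector $(\xi_i)_{i\le N}$ of law
$\mu_Y^{\otimes N}$ so that $\max_i\PP(Z_i\ne\xi_i)\to0$.
\end{enumerate}
\end{thmalpha}

\begin{rem}
We do not treat products in which two or more of the exponents are at least
$2$, and the formula does not extend to all of them. For $p=q=2$, the
constraints \eqref{eq:khin} would give $c_2=\sqrt{2\pi e}$, whereas the true
limit is $\frac12\sqrt{2\pi e^{3/2}}$ \cite{SR,KPT}. For $p>2>q$, even the
norm of a Gaussian matrix is the ground state energy of a bipartite spin
glass; see \cite{Rect}.
\end{rem}

\subsection{Outline of the proofs}

The lower bound in Theorem~\ref{thm:crit}(i) is the typical-set argument also
used in \cite{MP}. For the upper bound Sanov's theorem is not available, and
we use the polar body instead. The problem \eqref{eq:H} has a dual, which is a
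one-dimensional relative of the variational problem for moment measures
\cite{CK}. We test a uniform point of $K$ against independent copies of an
almost optimal dual variable, coupled to it by Knothe's triangular map
\cite{Kn}. This is the tensorization used for transport inequalities by Marton
\cite{Ma} and Talagrand \cite{Ta}.

The remainder term in this bound shows that the conditional laws of the
coordinates are close to translates of $\mu_Y$. We rule out the translations
with the Kannan--Lov\'asz--Simonovits inequality, which was proved recently
\cite{BK,BKL,SoZ}. The volume asymptotics do not depend on that theorem.

For tensor products, \eqref{eq:P1} follows by separating the large coordinates
of the test vectors from the small ones. First-order asymptotics of this kind
for $\ell_p\to\ell_q$ norms of random matrices are studied in \cite{CS,Rect}.
The bound \eqref{eq:P2} must hold against every tensor $B\in K_n$, however it
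depends on the random array. We average the constraints on $B$ over all
placements of a small box of columns. This replaces $B$ by a single function
of one entry, which lies in the unit ball of $Y$.

Section~\ref{sec:dual} solves the one-dimensional problem, and
Section~\ref{sec:crit} proves Theorem~\ref{thm:crit}.
Sections~\ref{sec:sym} and~\ref{sec:lp} prove Theorems~\ref{thm:sym}
and~\ref{thm:lp}. The corollaries are derived in Section~\ref{sec:cor}.

\section{Quantiles, entropy and duality}\label{sec:dual}

We use the following facts about an r.i.\ space $Y$ from
\cite[Chapters~1 and~2]{BS}. The inclusions $L_\infty\subseteq Y\subseteq L_1$
are continuous, Fatou's lemma holds for the norm, and conditional expectations
do not increase the norm. Moreover, $\EE|fg|\le\|f\|_Y\|g\|_{Y'}$ and
\begin{equation}\label{eq:norming}
 \|f\|_Y=\sup\Big\{\int_0^1f^*g^*:\ g\text{ bounded},\ \|g\|_{Y'}\le1\Big\},
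\end{equation}
where $f^*$ is the decreasing rearrangement of $|f|$.

Following \cite{MP}, we work with increasing quantile functions. If an
integrable random variable $\xi$ has a density and quantile function $R$, then
\begin{equation}\label{eq:qent}
 h(\xi)=\int_0^1\log R'(u)\dd u .
\end{equation}
This is \cite[Lemma~4.1]{MP}, whose proof applies unchanged on the whole line.

Let $\mathcal P$ be the convex set of bounded quantile functions $P$ of
symmetric laws with $\|P\|_{Y'}\le1$. For $P\in\mathcal P$, put
\[
 T_P(u):=\int_u^1P(s)\dd s .
\]
This function is concave, nonnegative and symmetric about $1/2$, and it
vanishes at $0$ and $1$. For every integrable nondecreasing $R$, Fubini's
theorem gives
\begin{equation}\label{eq:parts}
 \int_0^1RP\dd u=\int_{(0,1)}T_P\dd R .
\end{equation}

\begin{proposition}[The dual problem]\label{prop:dual}
There are a positive concave function $T$ on $(0,1)$ and a sequence
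$P_k\in\mathcal P$ such that $T_{P_k}\to T$ locally uniformly,
$\log T_{P_k}\to\log T$ in $L_1$, and
\[
 H(Y)=-\int_0^1\log T(u)\dd u .
\]
The supremum in \eqref{eq:H} is attained by a unique law $\mu_Y$. This law is
log-concave, and its quantile function is $Q_Y(u)=\int_{1/2}^u\dd s/T(s)$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the closure of $\{T_P:P\in\mathcal P\}$ under locally
uniform convergence on $(0,1)$. Each $S\in\mathcal T$ is concave and satisfies
\[
 2\min\{u,1-u\}\,S(1/2)\le S(u)\le S(1/2)\le C,
\]
where $C$ depends only on $Y$. Hence $\mathcal T$ is convex and compact. By
dominated convergence, $S\mapsto\log S$ is continuous from
$\mathcal T\setminus\{0\}$ to $L_1$. Since $\int\log S\le\log S(1/2)$, the
functional $\int\log S$ attains its maximum at some $T\ne0$. The existence of
the sequence $P_k$ follows.

For $S\in\mathcal T$ and $0<\theta<1/2$, maximality gives
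\[
 \int_0^1\frac1\theta\log\Big(1+\theta\Big(\frac ST-1\Big)\Big)\dd u\le0 .
\]
The integrand is at least $-2$. Letting $\theta\downarrow0$ and using Fatou's
lemma, we obtain $\int S/T\le1$. The function $Q_Y$ is integrable, because it
grows at most logarithmically at the endpoints. So \eqref{eq:parts} yields
$\int Q_YP\le1$ for all $P\in\mathcal P$. If $P$ is the quantile function of
$\eps g$, where $\eps$ is an independent sign, then
$\int Q_YP=\int Q_Y^*g^*$. Therefore $\|Q_Y\|_Y\le1$ by \eqref{eq:norming}.
The law $\mu_Y$ with quantile function $Q_Y$ is symmetric and has entropy
$-\int\log T$.

Now let $R$ be the quantile function of any competitor in \eqref{eq:H} with
finite entropy. We have $\int RP_k\le1$, so \eqref{eq:parts} and Fatou's lemma
give $\int T\dd R\le1$. Consequently,
\[
 \int_0^1\log(R'T)\dd u\le\int_0^1R'T\dd u-1\le\int_{(0,1)}T\dd R-1\le0 .
\]
By \eqref{eq:qent}, this proves the formula for $H(Y)$. Equality forces
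$R'=1/T$ almost everywhere and leaves no singular part in $\mathrm dR$. Then
$R-Q_Y$ is constant, and it vanishes by symmetry.

Finally, the density $f$ of $\mu_Y$ satisfies $f\circ Q_Y=T$. The right
derivative of $\log f$ at $Q_Y(u)$ is therefore the right derivative of $T$ at
$u$, which is nonincreasing. Thus $f$ is log-concave.
\end{proof}

\section{The maximum entropy criterion}\label{sec:crit}

In this section the bodies $K$ have profile $Y$, and $H=H(Y)$. We first note
that \eqref{eq:P1} and \eqref{eq:P2} extend to all bounded symmetric $\xi$. To
see this, round $\xi$ towards zero to a multiple $\xi_0$ of $\delta$. Then
$|\xi_0|\le|\xi|$, and $\xi-\xi_0$ is symmetric and bounded by $\delta$. By
the contraction principle, the remainder contributes at most $\delta$ times
the expected norm of a vector of independent signs. That expected norm is
bounded in $N$ by hypothesis, so we may let $\delta\downarrow0$.

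\subsection{The volume}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(i)]
\emph{The lower bound.}
Condition $\mu_Y$ on $[-M,M]$ and multiply by $1-\delta$. The resulting
variable $\xi$ is bounded and symmetric, and $\|\xi\|_Y\le1-\delta$. By
\eqref{eq:P1} and Markov's inequality, $\PP(\xi^{(N)}\in K)\ge\delta/2$ for
large $N$. By the law of large numbers, the density of $\xi^{(N)}$ evaluated
at $\xi^{(N)}$ is at most $e^{-N(h(\xi)-\delta)}$ with probability tending to
one. Hence, for large $N$,
\[
 \vol_N(K)\ge\tfrac\delta4\,e^{N(h(\xi)-\delta)} .
\]
Since $h(\xi)\to H$ as $M\to\infty$ and $\delta\downarrow0$, we get
$\liminf N^{-1}\log\vol_N(K)\ge H$.

\medskip
\emph{The upper bound.}
Choose $P=P_{k(N)}$ from Proposition~\ref{prop:dual}, and write $T_N=T_P$. By
\eqref{eq:P2}, we can let $k(N)\to\infty$ so slowly that
\begin{equation}\label{eq:slow}
 \EE\big\|(P(U_i))_{i\le N}\big\|_{K^*}\le1+o(1)
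\end{equation}
for independent variables $U_i$ uniform on $(0,1)$.

For $S\subseteq[N]$ and $i\notin S$, let $R_{i,S}$ be the conditional quantile
function of $Z_i$ given $Z_S=(Z_j)_{j\in S}$. The conditional law has a
log-concave density on a bounded interval, so $R_{i,S}$ is bounded and
absolutely continuous. With $\Phi(x)=x-1-\log x\ge0$, define
\[
 \Delta(i,S):=\EE\int_0^1\Phi(R_{i,S}'T_N)\dd u .
\]
Fix any ordering of $[N]$, and let $S_i$ be the set of predecessors of $i$.
Let $U_i$ be the conditional distribution function of $Z_i$ given $Z_{S_i}$,
evaluated at $Z_i$. Then $U_i$ is uniform and independent of $Z_{S_i}$, and
$Z_i=R_{i,S_i}(U_i)$. In particular, the $U_i$ are independent. Formulas
\eqref{eq:parts} and \eqref{eq:qent} give
\[
 \EE Z_iP(U_i)=\EE\int_0^1R_{i,S_i}'T_N\dd u,\qquad
 h(Z_i\mid Z_{S_i})=\EE\int_0^1\log R_{i,S_i}'\dd u .
\]
Since $Z\in K$, we have $\sum_iZ_iP(U_i)\le N\|(P(U_i))_i\|_{K^*}$. The
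conditional entropies add up to $h(Z)=\log\vol_N(K)$. Using \eqref{eq:slow}
and $\int\log T_N\to-H$, we conclude that
\begin{equation}\label{eq:deficit}
 0\le\frac1N\sum_{i=1}^N\Delta(i,S_i)\le H-\frac1N\log\vol_N(K)+o(1).
\end{equation}
The error term does not depend on the ordering. This proves the upper bound.
\end{proof}

\subsection{The coordinates}

We need three known results.
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that
$\operatorname{Var}f(V)\le C\,\EE\|\nabla f(V)\|_2^2$ for every isotropic
log-concave vector $V$ and every smooth Lipschitz function $f$
\cite[Theorem~1.1]{BKL}; see also \cite{BK,SoZ}.
\item[(b)] If log-concave densities on $\R$ converge weakly to a density, then
they converge in total variation, and all their moments converge
\cite[Proposition~2]{CuS}.
\item[(c)] If a law on $\R^N$ has relative entropy $D$ with respect to a
product law, then the two laws have a coupling under which the expected number
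of differing coordinates is at most $\sqrt{ND/2}$ \cite{Ma}.
\end{enumerate}

The next lemma says that a small amount of information cannot move the mean of
a log-concave vector very far. Its proof uses Gaussian observations, in the
spirit of \cite{KL}. We write $I(\cdot\,;\cdot)$ for mutual information.

\begin{lemma}\label{lem:info}
Let $V$ be an isotropic log-concave vector in $\R^m$, and let $W$ be any
random vector on the same probability space. Then, with an absolute constant
$C$,
\[
 \EE\big\|\EE[V\mid W]\big\|_2^2\le Cm\sqrt s+\frac2s\,I(V;W)
 \qquad\text{for all }s>0 .
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector independent of $(V,W)$, and put
$V_s=\sqrt sV+G$. Let $a_s(y)$ and $\Gamma_s(y)$ be the mean and the
covariance matrix of $V$ given $V_s=y$. Differentiation gives
$\nabla a_s=\sqrt s\,\Gamma_s$, and the Brascamp--Lieb inequality gives
$s\Gamma_s\le\mathrm{Id}$. For fixed $G$, the map
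$v\mapsto a_s(\sqrt sv+G)$ thus has derivative $s\Gamma_s$, and
\[
 \EE\|s\Gamma_s(V_s)\|_{\mathrm{HS}}^2
 \le s\,\EE\operatorname{tr}\Gamma_s(V_s)\le sm .
\]
Apply (a) to each coordinate of this map. Since $V$ is centred, the
Cauchy--Schwarz inequality yields
\[
 \EE\|a_s(V_s)\|_2^2
 =\EE\big\langle V,\,a_s(V_s)-\EE[a_s(V_s)\mid G]\big\rangle\le Cm\sqrt s .
\]
By the identity
$\frac{\mathrm d}{\mathrm ds}I(V;V_s)=\frac12\EE\|V-a_s(V_s)\|_2^2$ of
\cite{GSV}, it follows that
\[
 I(V;V_s)\ge\frac s2\,(m-Cm\sqrt s).
\]
On the other hand, the chain rule, data processing and the maximality of the
Gaussian entropy at given variance show that
\[
 I(V;V_s)=I(W;V_s)+I(V;V_s\mid W)
 \le I(V;W)+\frac s2\Big(m-\EE\big\|\EE[V\mid W]\big\|_2^2\Big).
\]
Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(ii)]
By part (i), the right-hand side of \eqref{eq:deficit} is at most some
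positive $\delta_N\to0$. We also note that, for each $\eta>0$, there is
$C_\eta$ with
\begin{equation}\label{eq:Phi}
 |\log x|+|x-1|\le\eta+C_\eta\Phi(x),\qquad x>0 .
\end{equation}
All coordinates of $Z$ have the same symmetric law. Let
$\sigma^2=\sigma_N^2$ be its variance, so that $Z/\sigma$ is isotropic.

\medskip
\emph{Conditional means are small.}
Given $S\subseteq[N]$, choose an ordering that lists $S$ first. Then
\eqref{eq:deficit} and \eqref{eq:Phi} give
\[
 \Big|h(Z_S)+|S|\int_0^1\log T_N\dd u\Big|\le N(\eta+C_\eta\delta_N).
\]
Thus $h(Z_S)=|S|H+o(N)$ uniformly in $S$, and so
\[
 I(Z_S;Z_{S^c})=h(Z_S)+h(Z_{S^c})-h(Z)=o(N).
\]
Apply Lemma~\ref{lem:info} with $V=Z_{S^c}/\sigma$ and $W=Z_S$, letting
$s\to0$ slowly. We obtain, uniformly in $S$,
\begin{equation}\label{eq:means}
 \sum_{i\notin S}\EE\big(\EE[Z_i\mid Z_S]\big)^2=o(N)\,\sigma^2 .
\end{equation}

\medskip
\emph{The law of one coordinate.}
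Average \eqref{eq:deficit} over all orderings, and keep only the first
$\lceil\sqrt{\delta_N}N\rceil$ positions. At one of these positions the mean
value of $\Delta$ is at most $\sqrt{\delta_N}$. Hence there is a set $S$ with
$|S|=o(N)$ such that the average of $\Delta(i,S)$ over $i\notin S$ is at most
$\sqrt{\delta_N}$. By \eqref{eq:means} and Markov's inequality, we can choose
$i\notin S$ with
\[
 \Delta(i,S)\to0,\qquad\sigma^{-2}\,\EE\big(\EE[Z_i\mid Z_S]\big)^2\to0 .
\]
Write $R=R_{i,S}$. By \eqref{eq:Phi}, $\EE\int|R'T_N-1|\to0$. Since
$T_N\to T>0$ locally uniformly, $R-R(1/2)$ tends to $Q_Y$ locally uniformly in
probability. So the conditional law of $Z_i$, centred at its median $R(1/2)$,
tends weakly to $\mu_Y$ in probability. Applying (b) along almost surely
convergent subsequences shows that $\EE[Z_i\mid Z_S]-R(1/2)\to0$ in
probability. Writing $Z_i=R(U)$ with $U$ uniform, we arrive at
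\[
 \frac{Z_i-Q_Y(U)}{1+\sigma}\xrightarrow{\PP}0 .
\]
If $\sigma\to\infty$ along a subsequence, then $Z_i/\sigma\to0$ in
probability along it. This is impossible, because a log-concave density of
variance one is bounded by one. Therefore $\sigma$ stays bounded, and the law
$\nu_N$ of a coordinate converges weakly to $\mu_Y$.

\medskip
\emph{The coupling.}
By (b), $\nu_N\to\mu_Y$ in total variation and with all moments. Lower
semicontinuity of the entropy relative to a Gaussian law then gives
$\limsup h(\nu_N)\le H$. The relative entropy of the law of $Z$ with respect
to $\nu_N^{\otimes N}$ equals $Nh(\nu_N)-\log\vol_N(K)$, which is therefore
$o(N)$. Use (c), and then couple $\nu_N$ with $\mu_Y$ optimally in each
coordinate. This couples $Z$ with a vector of law $\mu_Y^{\otimes N}$ so that
the expected number of differing coordinates is $o(N)$. Finally, apply one
independent, uniformly chosen element of the symmetry group to both vectors.
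This preserves both laws and makes the probability of disagreement the same in
every coordinate.
\end{proof}

\section{Tensor products of symmetric spaces}\label{sec:sym}

We now assume the hypotheses of Theorem~\ref{thm:sym} and show that the bodies
$K_n$ have profile $Y$. Constants denoted by $C$ do not depend on $n$, nor on
the box size $k$ introduced below.

\subsection{Three preparatory lemmas}

\begin{lemma}\label{lem:ri}
Formula \eqref{eq:Y} defines an r.i.\ space.
\end{lemma}

\begin{proof}
The norm axioms and rearrangement invariance are immediate. Taking $y$ with a
single nonzero entry gives $\|f\|_Y\ge c\|f\|_X$. Since $\mathcal Y$ is
bounded in $\ell_2$, Khintchine's inequality and \eqref{eq:hyp} give
$\|1\|_Y<\infty$.

Suppose that $|f|\le|g|$ and $\|g\|_Y<\infty$. Given the independent pairs
$(f_j,g_j)$, choose conditionally independent signs $\theta_j$ with means
$f_j/g_j$, where $0/0=0$, independently of the $\eps_j$. Then
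$\sum y_j\eps_j\theta_jg_j$ has the same law as $\sum y_j\eps_jg_j$, and
averaging over the $\theta_j$ turns it into $\sum y_j\eps_jf_j$. Hence
$\|f\|_Y\le\|g\|_Y$. The Fatou property follows from this monotonicity and
Fatou's lemma in $X$.
\end{proof}

Let $\xi$ be symmetric with finite support $\Sigma$. By homogeneity we may
assume that $\Sigma\subseteq[-1,1]$. Let $A$ be the tensor whose entries
$A_j(i)$ are independent copies of $\xi$. For a bounded origin-symmetric set
$D\subseteq\R^n$, write $\rho(D)=\sup_{x\in D}\|x\|_2$ and
$\gamma(D)=\EE\sup_{x\in D}\langle G,x\rangle$, with $G$ standard Gaussian.
The following form of Chevet's inequality is well known; compare
\cite[Lemma~3.3]{GPSTW}.

\begin{lemma}\label{lem:chevet}
For bounded origin-symmetric sets $D_1,\dots,D_d\subseteq\R^n$,
\[
 \EE\sup_{x^l\in D_l}\langle A,x^1\otimes\dots\otimes x^d\rangle
 \le C\sum_{l=1}^d\gamma(D_l)\prod_{l'\ne l}\rho(D_{l'}).
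\]
\end{lemma}

\begin{proof}
By the contraction principle, we may pass to Gaussian entries at the cost of a
constant. Telescoping gives
\[
 \|x^1\otimes\dots\otimes x^d-z^1\otimes\dots\otimes z^d\|_2^2
 \le d\sum_{l=1}^d\|x^l-z^l\|_2^2\prod_{l'\ne l}\rho(D_{l'})^2 .
\]
The Sudakov--Fernique inequality now yields the claim.
\end{proof}

Fix $k\in\N$ and put $\Lambda=[k]^{d-1}$. A \emph{placement} is a map
$\varphi:\Lambda\to[n]^{d-1}$ that acts in each of the $d-1$ coordinates by an
injection $[k]\to[n]$. For a pattern $a\in\Sigma^\Lambda$, set
\[
 w(a):=\prod_{j\in\Lambda}\PP(\xi=a_j),\qquad
 J(\varphi,a):=\{i\in[n]:A_{\varphi(j)}(i)=a_j\text{ for all }j\in\Lambda\}.
\]

\begin{lemma}\label{lem:quasi}
For fixed $k$, the event $\Omega_{n,k}$ on which the following two statements
hold has probability tending to one.
\begin{enumerate}
\item For all $\varphi$ and $a$, we have
$\big||J(\varphi,a)|/n-w(a)\big|\le n^{-1/3}$.
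\item Let $i\in[n]$, $j\in\Lambda$, $e\in[n]^{d-1}$ and $a\in\Sigma^\Lambda$.
Among the placements with $\varphi(j)=e$, the proportion satisfying
$A_{\varphi(j')}(i)=a_{j'}$ for all $j'\ne j$ is within $n^{-1/3}$ of
$w(a)/\PP(\xi=a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each proportion is a function of the independent entries of $A$, and its mean
is the stated value. In (i), Hoeffding's inequality applies. In (ii), consider
a column index that differs from $e$ in exactly $m\ge1$ coordinates. It is
used by a fraction $O_k(n^{-m})$ of the placements in question, and there are
$O(n^m)$ such indices. The squared influences of the entries therefore add up
to $O_k(1/n)$, and the bounded differences inequality applies. In both cases a
single condition fails with probability at most $2e^{-c_kn^{1/3}}$. The number
of conditions is polynomial in $n$.
\end{proof}

We record a consequence of (i). Let $F:\Sigma^\Lambda\to[-M,M]$, and let
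$v\in\R^n$ take the value $F(a)$ on $J(\varphi,a)$. Let
$\xi_\Lambda=(\xi_j)_{j\in\Lambda}$ consist of independent copies of $\xi$. On
$\Omega_{n,k}$, the step function $v$ and the variable $F(\xi_\Lambda)$ can be
coupled so that they agree outside a set of measure $o(1)$. By the hypotheses
on $X$ and $X_n$,
\begin{equation}\label{eq:transfer}
 \|v\|_{X_n}=\|F(\xi_\Lambda)\|_X+o(1),
\end{equation}
uniformly in $\varphi$ and $F$, for fixed $k$ and $M$.

\subsection{The injective norm}

The \emph{head} of a vector is its restriction to $k$ coordinates of largest
modulus, and the \emph{tail} is the remainder. If $\|x\|_r\le1$ with $r<2$,
then the entries of the tail are at most $k^{-1/r}$ in modulus. Hence
\begin{equation}\label{eq:tail}
 \|\operatorname{tail}(x)\|_2\le k^{1/2-1/r}.
\end{equation}

\begin{proposition}\label{prop:inj}
We have $\limsup_n\EE\|A\|_{K_n}\le\|\xi\|_Y$.
\end{proposition}

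\begin{proof}
The norm $\|A\|_{K_n}$ is the supremum of
$\langle A,y^1\otimes\dots\otimes y^{d-1}\otimes x\rangle$ over
$\|y^l\|_{E_l}\le1$ and over $x$ in the dual unit ball $D_d$ of $X_n$. Write
$y^1\otimes\dots\otimes y^{d-1}$ as the product of the heads plus $d-1$
products, each of which contains a tail.

By \eqref{eq:hyp}, $D_d\subseteq C_0n^{-1/t}B_{t'}^n$. Thus
$\gamma(D_d)\le C$ and $\rho(D_d)\le C_0n^{-1/t}$. The other factors lie in
$C_0B_r^n$, for which $\gamma\le Cn^{1/r'}$ and $\rho\le C_0$. By
Lemma~\ref{lem:chevet} and \eqref{eq:tail}, the expected supremum of the terms
containing a tail is at most
\[
 C\big(k^{1/2-1/r}+n^{1/r'-1/t}\big).
\]

The product of the heads contributes at most the supremum of
$\|\sum_{j\in\Lambda}y_jA_{\varphi(j)}\|_{X_n}$ over all placements $\varphi$
and all $y\in\mathcal Y$ supported on $\Lambda$. This supremum is always
$O_k(1)$. On $\Omega_{n,k}$ it is at most $\|\xi\|_Y+o(1)$ by
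\eqref{eq:transfer}. Since $t<r'$ and $r<2$, it remains to let $n\to\infty$
and then $k\to\infty$.
\end{proof}

\subsection{The projective norm}

\begin{proposition}\label{prop:proj}
We have $\limsup_n\EE\|A\|_{K_n^*}\le\|\xi\|_{Y'}$.
\end{proposition}

\begin{proof}
Recall that $\|A\|_{K_n^*}=N^{-1}\sup_{B\in K_n}\langle A,B\rangle$. Every
column of a tensor $B\in K_n$ has $X_n$-norm at most $C$. By symmetry,
$\|v\|_{X_n}\ge\|v\|_{L_1}\|(1,\dots,1)\|_{X_n}$, and the last factor has a
positive limit. Therefore
\begin{equation}\label{eq:L1}
 \frac1n\sum_{i=1}^n|B_e(i)|\le C\qquad\text{for all }e\in[n]^{d-1}.
\end{equation}
In particular, $\|A\|_{K_n^*}\le C$ for every realization of $A$.

Let $k_n\to\infty$ so slowly that $\Omega_n=\bigcap_{k\le k_n}\Omega_{n,k}$
has probability tending to one. For each $n$, pick any realization $A$ in
$\Omega_n$ and any $B\in K_n$. It suffices to show that
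\begin{equation}\label{eq:goal}
 \limsup_{n\to\infty}N^{-1}\langle A,B\rangle\le\|\xi\|_{Y'} .
\end{equation}
Define $g_n:\Sigma\to\R$ by
\[
 g_n(b):=\frac1{N\,\PP(\xi=b)}\sum_{e,i}B_e(i)\one\{A_e(i)=b\}.
\]
Then $N^{-1}\langle A,B\rangle=\EE\,\xi g_n(\xi)$, and the $g_n$ are uniformly
bounded by \eqref{eq:L1}. Pass to a subsequence along which the upper limit in
\eqref{eq:goal} is attained and $g_n\to g$. We claim that
\begin{equation}\label{eq:claim}
 \Big\|\sum_jy_jg(\xi_j)\Big\|_X\le1\qquad\text{for all }y\in\mathcal Y .
\end{equation}

Fix $y$, and choose $k$ such that $y$ is supported on $\Lambda$. For a
placement $\varphi$, put
\[
 v_\varphi:=\sum_{j\in\Lambda}y_jB_{\varphi(j)},\qquad
 F_\varphi(a):=\frac1{n\,w(a)}\sum_{i\in J(\varphi,a)}v_\varphi(i).
\]
The norms $E_l$ are symmetric, so $\|v_\varphi\|_{X_n}\le1$. The functions
$F_\varphi$ are bounded uniformly in $n$ and $\varphi$ by \eqref{eq:L1}.
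Replace $v_\varphi$ by its average on each set $J(\varphi,a)$. This is an
average of permutations, so it does not increase the $X_n$-norm. By
Lemma~\ref{lem:quasi}(i), the new value on $J(\varphi,a)$ is
$F_\varphi(a)+o(1)$. Hence \eqref{eq:transfer} gives
\begin{equation}\label{eq:Fphi}
 \|F_\varphi(\xi_\Lambda)\|_X\le1+o(1)\qquad\text{uniformly in }\varphi .
\end{equation}

Let $\bar F$ be the average of $F_\varphi$ over all placements. In the term
with index $j$, we condition on $\varphi(j)=e$, which is uniformly distributed
on $[n]^{d-1}$. Lemma~\ref{lem:quasi}(ii) and \eqref{eq:L1} yield
\begin{align*}
 \bar F(a)
 &=\sum_{j\in\Lambda}\frac{y_j}{N\,w(a)}\sum_{e,i}B_e(i)\one\{A_e(i)=a_j\}
   \Big(\frac{w(a)}{\PP(\xi=a_j)}+O(n^{-1/3})\Big)\\
 &=\sum_{j\in\Lambda}y_jg_n(a_j)+o(1).
\end{align*}
By convexity, $\bar F$ also satisfies \eqref{eq:Fphi}. Letting $n\to\infty$
proves \eqref{eq:claim}.

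Since $\xi$ is symmetric, \eqref{eq:claim} also holds for $b\mapsto-g(-b)$,
and hence for the odd part $g_o$ of $g$. The variable $g_o(\xi)$ is symmetric,
so this says that $\|g_o(\xi)\|_Y\le1$. We conclude that
\[
 \EE\,\xi g(\xi)=\EE\,\xi g_o(\xi)\le\|\xi\|_{Y'},
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:ri} and Propositions~\ref{prop:inj} and~\ref{prop:proj}, the
bodies $K_n$ have profile $Y$, and the bodies $K_n^*$ have profile $Y'$. Both
are invariant under signed permutations in each of the $d$ factors. This group
acts transitively on the entries. Two distinct entries differ in some index,
and a sign change in that index reverses exactly one of them. Distinct entries
of a uniform point are therefore uncorrelated. Theorem~\ref{thm:crit} now
gives both assertions.
\end{proof}

\section{\texorpdfstring{Tensor products of $\ell_p^n$-spaces}{Tensor products of lp-spaces}}
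\label{sec:lp}

We shall use the classical inequality
\begin{equation}\label{eq:type}
 \Big\|\sum_jy_j\xi_j\Big\|_{L_q}\le\|y\|_{\min\{q,q'\}}\|\xi\|_{L_q},
 \qquad1\le q\le\infty,
\end{equation}
for independent copies $\xi_j$ of a symmetric variable $\xi$. For random signs
it follows by interpolating the cases $q=1,2,\infty$. The general case follows
by conditioning on the $|\xi_j|$ and applying Minkowski's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Put $K_n=n^{1/q}B_\eps^n$, so that $K_n^*=n^{d-1/q}B_\pi^n$. These are the
bodies \eqref{eq:Kn} for $E_l=\ell_{p_l}$ and
$\|\cdot\|_{X_n}=\|\cdot\|_{L_q}$. If $p_{d-1}<p_d$, then
Theorem~\ref{thm:sym} applies with any $r\in(p_{d-1},\min\{2,p_d\})$ and
$t=\max\{2,q\}$.

Suppose now that $p=p_{d-1}=p_d<2$, and let $\mathcal M=\{l:p_l=p\}$. The
symmetries are as before, so by Theorem~\ref{thm:crit} it is enough to verify
\eqref{eq:P1} and \eqref{eq:P2}. Here $\|f\|_{Y'}=\kappa^{-1}\|f\|_{L_p}$. If
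$p=1$, then $\kappa=1$ and $K_n=[-1,1]^N$, and both bounds are obvious. Assume
that $p>1$, and let $\xi$ and $A$ be as in Section~\ref{sec:sym}.

\medskip
\emph{The injective norm.}
We have to bound $n^{-1/q}\langle A,x^1\otimes\dots\otimes x^d\rangle$ over
vectors with $\|x^l\|_{p_l}=1$. Split each of the $d$ vectors into head and
tail, and expand. The term without tails is $O_k(n^{-1/q})$. All vectors lie
in $B_p^n$, and $\gamma(B_p^n)\le Cn^{1/q}$. By Lemma~\ref{lem:chevet} and
\eqref{eq:tail}, the terms with at least two tails therefore have expected
supremum at most $Ck^{1/2-1/p}$.

Consider the term whose only tail is in position $l$. Let $y$ be the product
of the other heads, and let $v\in\R^n$ be the contraction of $A$ with $y$. The
entries of $v$ are $O_k(1)$, and the term is at most
\[
 n^{-1/q}\|v\|_{p_l'}\,\|\operatorname{tail}(x^l)\|_{p_l} .
\]
If $l\notin\mathcal M$, then $p_l'>q$, and this is $o(1)$. For
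$l\in\mathcal M$, let $a_l$ and $b_l$ be the $\ell_p$-norms of the head and
the tail of $x^l$. Apply \eqref{eq:transfer} with the $l$th direction as the
direction of the columns, and then \eqref{eq:type}. With probability tending
to one, and uniformly in the vectors, the term is at most
\[
 b_l\|y\|_p\|\xi\|_{L_q}+o(1)
 \le b_l\prod_{l'\in\mathcal M\setminus\{l\}}a_{l'}\cdot\|\xi\|_{L_q}+o(1).
\]
On the exceptional event it is $O_k(1)$. Sum over $l$, use \eqref{eq:kappa},
and let $n\to\infty$ and then $k\to\infty$. This gives \eqref{eq:P1}.

\medskip
\emph{The projective norm.}
We construct an approximate decomposition of $A$ into elementary tensors.
Rescale so that $\|\xi\|_{L_p}=1$. Let $(a_l,b_l)_{l\in\mathcal M}$ attain the
maximum in \eqref{eq:kappa}, and put $a_l=1$, $b_l=0$ for
$l\notin\mathcal M$. For $e\in[n]^d$, let $z_e^l\in\R^n$ be the fibre of $A$
through $e$ in direction $l$, with the entry $A(e)$ replaced by zero. With
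$\delta_i$ denoting the $i$th unit vector, define
\[
 x_e^l:=a_l\delta_{e_l}+b_ln^{-1/p}z_e^l,\qquad
 S:=n^{-1/q}\sum_{e\in[n]^d}x_e^1\otimes\dots\otimes x_e^d .
\]
For fixed $e$, the vectors $x_e^1,\dots,x_e^d$ are independent, and
$\EE\|x_e^l\|_{p_l}\le1$ by Jensen's inequality. Hence
\begin{equation}\label{eq:S}
 \EE\|S\|_{K_n^*}\le\frac1N\sum_e\prod_{l=1}^d\EE\|x_e^l\|_{p_l}\le1 .
\end{equation}

For $L\subseteq[d]$, put $\omega_L=\prod_{l\in L}b_l\prod_{l\notin L}a_l$.
The entry of $S$ at $f\in[n]^d$ is
\[
 S(f)=\sum_{L\subseteq[d]}\omega_L\,n^{-1/q-|L|/p}
 \sum_e\prod_{l\in L}A(e^{l}).
\]
The inner sum runs over the $e$ that differ from $f$ exactly in the positions
in $L$, and $e^l$ is obtained from $e$ by replacing $e_l$ with $f_l$.

The empty set contributes at most $n^{-1/q}$. If $L=\{l\}$, then $e^l=f$, so
the singletons together contribute $(1-1/n)\kappa A(f)$. If $|L|\ge2$, then
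the indices $e^l$, $l\in L$, are distinct, and the set that they form
determines $e$. The products in the inner sum are thus orthogonal. The
contribution of $L$ then has $L_2$-norm $O(n^{-1/q-|L|/p+|L|/2})$, which tends
to zero because $p<2$. Consequently $\EE(S(f)-\kappa A(f))^2\to0$, uniformly
in $f$.

Each column of a tensor $B\in K_n$ has $L_q$-norm at most one, and $q\ge2$.
So $N^{-1}\sum_fB(f)^2\le1$, and the Cauchy--Schwarz inequality gives
\[
 \EE\|S-\kappa A\|_{K_n^*}
 \le\Big(\frac1N\sum_f\EE\big(S(f)-\kappa A(f)\big)^2\Big)^{1/2}\to0 .
\]
Together with \eqref{eq:S}, this shows that
$\limsup\EE\|A\|_{K_n^*}\le1/\kappa$, which is \eqref{eq:P2}.
\end{proof}

\section{The phase transition and intersection volumes}\label{sec:cor}

\subsection{A sharp inequality for Laplace sums}

The law $\mu_{L_1}$ is the Laplace law with density $e^{-|x|}/2$. The next
lemma locates the critical exponent for $q=1$.

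\begin{lemma}\label{lem:laplace}
Independent Laplace variables $\xi_j$ satisfy $\EE|\sum_jy_j\xi_j|\le\|y\|_p$
for all finitely supported $y$ if and only if $p\le p_0:=\log2/\log(3/2)$.
\end{lemma}

\begin{proof}
For $a>0$ and $x\in\R$, integration gives
$\EE|x+a\xi_1|=|x|+ae^{-|x|/a}$. In particular $\EE|\xi_1+\xi_2|=3/2$, so the
condition $p\le p_0$ is necessary. It remains to prove the inequality for
$p=p_0$.

Let $W$ be symmetric, log-concave and independent of $\xi_1$, with
$\EE|W|=b>0$. The function $\PP(|W|>x)$ is log-concave on $[0,\infty)$, equals
one at zero, and has the same integral as $e^{-x/b}$. The difference
$\PP(|W|>x)-e^{-x/b}$ is therefore first nonnegative and then nonpositive, and
it has integral zero. So its integral against the decreasing function
$e^{-x/a}$ is nonnegative. This means that $\EE e^{-|W|/a}\le a/(a+b)$, and
hence
\[
 \EE|W+a\xi_1|\le\frac{a^2+ab+b^2}{a+b}.
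\]
Weighted sums of the $\xi_j$ are symmetric and log-concave. The lemma thus
follows by induction once we show that the right-hand side is at most
$(a^p+b^p)^{1/p}$. By homogeneity and symmetry, we need
\[
 F(x):=\frac1p\log(1+x^p)-\log\frac{1+x+x^2}{1+x}\ge0,\qquad0\le x\le1 .
\]
We have $F(0)=F(1)=0$ and
\[
 xF'(x)=\frac{x^p}{1+x^p}-\frac{x^2(2+x)}{(1+2x)+x^2(2+x)} .
\]
Thus $F'$ has the sign of $\psi(x)=x^p-2x^2+2x^{p+1}-x^3$. By Descartes' rule
of signs, which is valid for real exponents, $\psi$ has at most three positive
zeros. Since $\psi(1)=0$ and $\psi(1/x)=-x^{-p-3}\psi(x)$, at most one of them
lies in $(0,1)$. By Rolle's theorem, $F$ has no zero in $(0,1)$. As $\psi>0$
near zero, $F$ is positive on $(0,1)$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:op}]
Apply Theorem~\ref{thm:lp} with $d=2$, $p_1=p$ and $p_2=q'$. For $q<p'$, the
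condition $\|\xi\|_Y\le1$ is \eqref{eq:khin} by definition. For $q=p'$ we have
$\kappa=1$ and $Y=L_q$. By \eqref{eq:type}, condition \eqref{eq:khin} is
equivalent to $\|\xi\|_{L_q}\le1$ whenever $p\le q\le p'$. This proves the
variational formula and (i).

Let $q<2$ and let $\xi$ have law $\mu_{L_q}$. Every variable satisfying
\eqref{eq:khin} lies in the unit ball of $L_q$. By the existence and
uniqueness in Proposition~\ref{prop:dual}, we have $v(p,q)\le c_q$, with
equality if and only if $\xi$ satisfies \eqref{eq:khin}. The exponents
$p\in[1,2]$ for which it does form a closed interval $[1,p_c(q)]$, and
$p_c(q)\ge q$ by \eqref{eq:type}.

A centred Gaussian variable $G$ with the same variance as $\xi$ has entropy
strictly larger than $H(L_q)$, so $\|G\|_{L_q}>1$. By the central limit
theorem, $k^{-1/2}\|\xi_1+\dots+\xi_k\|_{L_q}\to\|G\|_{L_q}$. Hence
\eqref{eq:khin} fails for $p=2$, and $p_c(q)<2$. This proves (ii), and (iii)
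is Lemma~\ref{lem:laplace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ss}]
Let $Z$ be uniformly distributed on $K_n$. By (b) in Section~\ref{sec:crit},
every moment of an entry of $Z$ is bounded in $n$. The coupling in
Theorem~\ref{thm:sym}(ii) and the law of large numbers therefore give
\[
 N^{-1/s}\|Z\|_s\xrightarrow{\PP}\|\xi\|_{L_s}.
\]
We also have $\vol_N(K_n)^{1/N}\to e^{H(Y)}$ and
$N^{1/s}\vol_N(B_s^N)^{1/N}\to c_s$. Thus
\[
 \vol_N(\widehat K_n\cap\lambda\widehat B_s^N)
 =\PP\Big(N^{-1/s}\|Z\|_s\le\big(\lambda+o(1)\big)\frac{e^{H(Y)}}{c_s}\Big),
\]
and the claim follows. The argument for $K_n^*$ is the same.
\end{proof}

\end{document}
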